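\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{A short proof of Khavinson's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khavinson's conjecture asserts that, for bounded harmonic functions in the unit ball, the sharp pointwise bound for the radial derivative also bounds the whole gradient. It was proved by Kalaj in $\R^4$, by Melentijevi\'c in $\R^3$, and by Liu in every dimension. We give a short proof for all $n\ge3$. One change of variables in the unit disc turns the sharp constant for a directional derivative into an integral whose integrand is largest, at every point, for the radial direction. We also recover Kalaj's explicit constant in $\R^4$.
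\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $h^\infty(\B^n)$ be the space of real-valued bounded harmonic functions in the unit ball $\B^n\subset\R^n$, and write $|u|_\infty=\sup|u|$. In the unit disc the sharp gradient estimate is classical (see \cite{COLONNA}):
\[
|\nabla u(x)|\le\frac4\pi\,\frac{|u|_\infty}{1-|x|^2},\qquad u\in h^\infty(\B^2).
\]
There the constant is the same for the derivatives in all directions. In higher dimensions it depends on the direction. For a half-space, G.~Kresin and V.~Maz'ya \cite{KM.HALF} showed that it is largest in the direction normal to the boundary.

To state the problem for the ball, fix $x\in\B^n$ and a unit vector $\vv$. Let $\C(x)$ and $\C(x,\vv)$ be the least constants for which
\[
|\nabla u(x)|\le\C(x)|u|_\infty
\quad\text{and}\quad
|\langle\nabla u(x),\vv\rangle|\le\C(x,\vv)|u|_\infty
\]
hold for all $u\in h^\infty(\B^n)$. Then
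\begin{equation}\label{sup}
\C(x)=\sup_{|\vv|=1}\C(x,\vv).
\end{equation}

\begin{conjecture}\label{conj}
If $x\in\B^n\setminus\{0\}$ and $\nn_x=x/|x|$, then $\C(x)=\C(x,\nn_x)$.
\end{conjecture}

D.~Khavinson \cite{KHAVINSON} computed $\C(x,\nn_x)$ for $n=3$ and suggested the conjecture in that case. The general formulation is due to Kresin and Maz'ya \cite{KM.BALL}. M.~Markovi\'c \cite{MARKOVIC} proved it for $x$ near the boundary. D.~Kalaj \cite{KALAJ} settled the case $n=4$ by evaluating a double integral of Markovi\'c in closed form and estimating the resulting terms. P.~Melentijevi\'c \cite{MELENTIJEVIC} settled the case $n=3$ by means of a hypergeometric representation and a majorant. Finally, C.~Liu \cite{LIU} proved the conjecture for all $n\ge3$ by showing that $\C(x,\vv)$ is a convex function of $\langle\nn_x,\vv\rangle$. His proof, the simplest earlier one that we know, expands $\C(x,\vv)$ in Gegenbauer polynomials using the addition theorem, differentiates the series twice, and sums the three resulting series with Gegenbauer's product formula.

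We give a proof that needs no series, no special functions and no differentiation with respect to the direction. It yields the following statement.

\begin{theorem}\label{main}
Let $n\ge3$, $x\in\B^n$, $r=|x|$ and $\rho(s)=\sqrt{(1-s)(1-r^2s)}$. For every unit vector $\vv$,
\begin{multline}\label{formula}
\C(x,\vv)=\frac{n-2}{\pi(1-r^2)}\\
\times\int_0^1\!\!\int_0^{\pi/2}
\max\bigl\{|ns-n+2|\,|\langle x,\vv\rangle|,\ n\rho(s)\cos\theta\bigr\}\,
s^{n/2-2}\,d\theta\,ds .
\end{multline}
Consequently, for $x\ne0$,
\[
\C(x)=\C(x,\nn_x),
\]
and $\vv=\pm\nn_x$ are the only directions that attain the supremum in \eqref{sup}.
\end{theorem}

The equality $\C(x)=\C(x,\nn_x)$ for $n=4$ is the main theorem of \cite{KALAJ}. We also prove its explicit form.

\begin{theorem}[Kalaj]\label{four}
For $u\in h^\infty(\B^4)$ and $0<r=|x|<1$ the following inequality holds and is sharp:
\[
|\nabla u(x)|\le
\frac{r(2+r^2)\sqrt{4-r^2}-4(1-r^2)\tan^{-1}\dfrac{r\sqrt{4-r^2}}{2-r^2}}
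{\pi r^3(1-r^2)}\,|u|_\infty .
\]
At $x=0$ the sharp constant is the limiting value $16/(3\pi)$.
\end{theorem}

\begin{remark}
As in the earlier proofs, the starting point is a formula of Markovi\'c \cite{MARKOVIC}, which we reprove as Lemma~\ref{sphere}. Projecting his integral onto a disc is a step taken from \cite{MELENTIJEVIC}. The new ingredient is the substitution in Lemma~\ref{circles}. We were led to it by the last step of \cite{LIU}, where the second derivative appears as the integral of a perfect square. In our variables that square is a positive multiple of $(ns-n+2)^2$.
\end{remark}

\section{The lemmas and the proofs}

Throughout, $n\ge3$, $r=|x|<1$, and $\sigma$ is the normalized surface measure on $S=\partial\B^n$. We use two textbook facts. First, integration against the Poisson kernel $P(x,\zeta)=(1-|x|^2)|x-\zeta|^{-n}$ maps $L^\infty(S)$ isometrically onto $h^\infty(\B^n)$ \cite[Chapter~6]{ABR}. Hence
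\begin{equation}\label{dual}
\C(x,\vv)=\int_S|\langle\nabla_xP(x,\zeta),\vv\rangle|\,d\sigma(\zeta).
\end{equation}
Second, if $f\ge0$ is a Borel function on the closed unit disc and $dA$ is the area element, then \cite[Appendix~A]{ABR}
\begin{equation}\label{slice}
\int_Sf(\eta_1,\eta_2)\,d\sigma(\eta)
=\frac{n-2}{2\pi}\int_{\B^2}f(z)\,(1-|z|^2)^{n/2-2}\,dA(z).
\end{equation}

\subsection{Representation of $\C$ on the sphere}

\begin{lemma}[Markovi\'c]\label{sphere}
For every unit vector $\vv$,
\[
(1-r^2)\,\C(x,\vv)=\int_S|\langle n\eta-(n-2)x,\vv\rangle|\,|\eta-x|^{2-n}\,d\sigma(\eta).
\]
\end{lemma}

\begin{proof}
For $\eta\in S$, let $\zeta$ be the other end of the chord from $\eta$ through $x$. Since $|\zeta-x|\,|\eta-x|=1-r^2$, we have
\[
\zeta-x=-\lambda(\eta-x),\qquad \lambda=\frac{1-r^2}{|\eta-x|^2}.
\]
Thus the bijection $\eta\mapsto\zeta$ of $S$ is an inversion centred at $x$ followed by the reflection in the point $x$. It is conformal with scale factor $\lambda$, so $d\sigma(\zeta)=\lambda^{n-1}d\sigma(\eta)$. Moreover, $P(x,\zeta)=\lambda^{1-n}|\eta-x|^{2-n}$ and
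\[
\frac{\nabla_xP(x,\zeta)}{P(x,\zeta)}
=-\frac{2x}{1-r^2}+n\,\frac{\zeta-x}{|\zeta-x|^2}
=\frac{(n-2)x-n\eta}{1-r^2}.
\]
Substituting these three relations in \eqref{dual} gives the lemma.
\end{proof}

\subsection{A change of variables in the disc}

We identify $\R^2$ with the complex plane, keeping $\langle\cdot,\cdot\rangle$ for the real inner product. The next lemma introduces polar coordinates whose centre moves from $0$ to $x$ while the radius shrinks from $1$ to $0$.

\begin{lemma}\label{circles}
Let $x\in\B^2$, $r=|x|$, $D(z)=1+r^2-2\langle x,z\rangle$, and let $\rho$ be as in Theorem~\ref{main}. Then
\[
z=sx+\rho(s)e^{i\theta}
\]
is a smooth bijection of $(0,1)\times(\R/2\pi\mathbf{Z})$ onto $\B^2\setminus\{x\}$, and
\begin{equation}\label{change}
1-|z|^2=sD(z),\qquad dA(z)=\tfrac12D(z)\,ds\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho^2=1-(1+r^2)s+r^2s^2$ and $D(z)=|z-x|^2+1-|z|^2$, for all $z\in\R^2$ and $0<s<1$ we have
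\[
|z-sx|^2-\rho(s)^2=sD(z)-(1-|z|^2)=s|z-x|^2-(1-s)(1-|z|^2).
\]
The right side vanishes for exactly one $s\in(0,1)$ if $z\in\B^2\setminus\{x\}$, and for no such $s$ otherwise. This proves the bijectivity and the first relation in \eqref{change}. The partial derivatives of $z$ are $x+\rho'e^{i\theta}$ and $i\rho e^{i\theta}$, so the Jacobian is
\[
\langle x+\rho'e^{i\theta},\rho e^{i\theta}\rangle
=\langle x,z-sx\rangle+r^2s-\frac{1+r^2}{2}=-\frac{D(z)}2<0.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose orthonormal coordinates in which $\vv=\mathbf{e}_1$ and $x$ lies in the plane spanned by $\mathbf{e}_1$ and $\mathbf{e}_2$. For $\eta\in S$ and $z=(\eta_1,\eta_2)$ we have $|\eta-x|^2=D(z)$. By Lemma~\ref{sphere} and \eqref{slice},
\[
(1-r^2)\,\C(x,\vv)=\frac{n-2}{2\pi}\int_{\B^2}
|\langle nz-(n-2)x,\vv\rangle|\,
\frac{(1-|z|^2)^{n/2-2}}{D(z)^{n/2-1}}\,dA(z).
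\]
Substitute $z=sx+\rho(s)e^{i\theta}$. By \eqref{change} all powers of $D$ cancel, and the right side becomes
\[
\frac{n-2}{4\pi}\int_0^1\!\!\int_0^{2\pi}
\bigl|(ns-n+2)\langle x,\vv\rangle+n\rho(s)\cos\theta\bigr|\,
s^{n/2-2}\,d\theta\,ds .
\]
Now pair $\theta$ with $\theta+\pi$ and use $|a+b|+|a-b|=2\max\{|a|,|b|\}$. Since $\int_0^{2\pi}F(|\cos\theta|)\,d\theta=4\int_0^{\pi/2}F(\cos\theta)\,d\theta$, this gives \eqref{formula}.

The integrand in \eqref{formula} depends on $\vv$ only through $|\langle x,\vv\rangle|$, and it is a nondecreasing function of this quantity. If $x\ne0$ and $\vv\ne\pm\nn_x$, then $|\langle x,\vv\rangle|<r=|\langle x,\nn_x\rangle|$. So the integrand for $\vv$ is nowhere larger than the integrand for $\nn_x$. It is strictly smaller for $s$ near $1$, because $\rho(1)=0$. Hence $\C(x,\vv)<\C(x,\nn_x)$, and \eqref{sup} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
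Let $n=4$ and $0<r<1$. By Theorem~\ref{main}, the sharp constant is $\C(x,\nn_x)$. The angle $\varphi$ between $\eta$ and $\nn_x$ has density $\frac2\pi\sin^2\varphi$ under $\sigma$, so Lemma~\ref{sphere} gives
\[
(1-r^2)\,\C(x)=\frac2\pi\int_0^\pi|g(\varphi)|\,d\varphi,
\qquad
g(\varphi)=\frac{(4\cos\varphi-2r)\sin^2\varphi}{1+r^2-2r\cos\varphi}.
\]
Put
\[
G(\varphi)=r\sin\varphi\,(1+r\cos\varphi)-(1-r^2)\tan^{-1}\frac{r\sin\varphi}{1-r\cos\varphi}.
\]
Then $G(0)=G(\pi)=0$ and, with $c=\cos\varphi$,
\[
G'(\varphi)=rc+r^2(2c^2-1)-\frac{(1-r^2)(rc-r^2)}{1+r^2-2rc}=r^3g(\varphi).
\]
The function $g$ changes sign once, from positive to negative, at the point $\varphi_0$ where $\cos\varphi_0=r/2$ and $\sin\varphi_0=\sqrt{4-r^2}/2$. Therefore
\[
\C(x)=\frac{4G(\varphi_0)}{\pi r^3(1-r^2)},
\]
which is the stated constant. Finally, \eqref{formula} shows that $\C(x)$ is continuous at $0$ and that
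\[
\C(0)=\frac8\pi\int_0^1\sqrt{1-s}\,ds=\frac{16}{3\pi}.\qedhere
\]
\end{proof}

\begin{remark}
Formula \eqref{formula} also shows that $\C(x,\vv)$ is smallest in the tangential directions. Its integrand is convex in $\langle x,\vv\rangle$, so it contains Liu's convexity theorem \cite{LIU} as well.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ABR}
S. Axler, P. Bourdon and W. Ramey, \textit{Harmonic function theory}, 2nd ed., Graduate Texts in Mathematics 137, Springer, New York, 2001.

\bibitem{COLONNA}
F. Colonna, \textit{The Bloch constant of bounded harmonic mappings}, Indiana Univ. Math. J. \textbf{38} (1989), 829--840.

\bibitem{KALAJ}
D. Kalaj, \textit{A proof of Khavinson's conjecture in $\R^4$}, Bull. Lond. Math. Soc. \textbf{49} (2017), 561--570; arXiv:1601.03347.

\bibitem{KHAVINSON}
D. Khavinson, \textit{An extremal problem for harmonic functions in the ball}, Canad. Math. Bull. \textbf{35} (1992), 218--220.

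\bibitem{KM.BALL}
G. Kresin and V. Maz'ya, \textit{Sharp pointwise estimates for directional derivatives of harmonic functions in a multidimensional ball}, J. Math. Sci. \textbf{169} (2010), 167--187.

\bibitem{KM.HALF}
G. Kresin and V. Maz'ya, \textit{Optimal estimates for the gradient of harmonic functions in the multidimensional half-space}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 425--440.

\bibitem{LIU}
C. Liu, \textit{A proof of the Khavinson conjecture}, Math. Ann. \textbf{380} (2021), 719--732; arXiv:1909.00635.

\bibitem{MARKOVIC}
M. Markovi\'c, \textit{Solution to the Khavinson problem near the boundary of the unit ball}, Constr. Approx. \textbf{45} (2017), 243--271; arXiv:1508.00125.

\bibitem{MELENTIJEVIC}
P. Melentijevi\'c, \textit{A proof of the Khavinson conjecture in $\R^3$}, Adv. Math. \textbf{352} (2019), 1044--1065; arXiv:1903.04564.

\end{thebibliography}

\end{document}
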